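\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}

\title{Calder\'on couples which do not come from Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the following question, which goes back to Michael Cwikel, about the Banach couples whose interpolation spaces are all described by the $K$-functional:

\textit{Is every Calder\'on couple a partial retract of a couple of Banach lattices?}

We show that the answer is no, even when one space of the couple is a Hilbert space and the other is the Kalton--Peck twisted Hilbert space. There is also a superreflexive counterexample in which one space is compactly contained in the other. We then show that one consequence of lattice structure does survive. In every regular uniform Calder\'on couple of superreflexive spaces, $K$-divisibility can be carried out by an unconditional family of linear operators. This last property fails for a Calder\'on couple whose larger space is $\ell^1$.
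\end{abstract}
\maketitle

\section{Acknowledgements}

This paper grew out of the work \cite{CN} of Michael Cwikel and Per Nilsson, and out of Cwikel's survey \cite{CwE}. It borrows several ideas. The splitting of the index set in Lemma \ref{lem:seq} is the one used in \cite{Cw76,AC,CN}. The boundedness of block operators on the Kalton--Peck space goes back to \cite{KP,Ka82}, although we prove the version that we need. The averaging of absolute values in Lemma \ref{lem:lattice} is in the spirit of \cite{GL}. Quotients of $\ell^1$ were used to build unusual couples, for another purpose, in \cite{GM}.

\section{Introduction and some auxiliary results}

The interpolation spaces of a \textit{Calder\'on couple} are precisely the spaces which are monotone with respect to its $K$-functional. Since the theorem of Calder\'on \cite{Ca} and Mityagin \cite{Mi} for $(L^1,L^\infty)$, much effort has gone into finding out which couples have this property. Many known examples are couples of Banach lattices. The other standard examples are treated by moving a given element into a couple of lattices and back again. It is natural to suspect that this is always possible. If it were, the study of Calder\'on couples would reduce, one element at a time, to a study of lattices. We shall show that it is not.

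All spaces here are real. For Banach couples $X=(X_0,X_1)$ and $Y=(Y_0,Y_1)$, the notation $T:X\to Y$ means that $T$ is linear and bounded from $X_j$ to $Y_j$ for $j=0,1$. We let $\|T\|$ be the larger of these two norms. As usual,
\[
K(t,x)=K(t,x;X)=\inf\{\|x_0\|_0+t\|x_1\|_1: x=x_0+x_1\},
\]
so that $K(t,Tx)\le\|T\|K(t,x)$. The couple is \textit{regular} if $X_0\cap X_1$ is dense in both spaces. The symbol $\E$ denotes the average over all choices of finitely many signs $\eps=(\eps_l)$.

\begin{defn}
We call $X$ a \textit{$C$-Calder\'on couple} if, whenever $K(t,y)\le K(t,x)$ for all $t>0$, there is $T:X\to X$ with $Tx=y$ and $\|T\|\le C$. It is a \textit{uniform Calder\'on couple} if this holds for some $C$.
\end{defn}

\begin{defn}
A \textit{lattice couple} is a couple $E=(E_0,E_1)$ of Banach lattices of measurable functions on one measure space. Thus $|g|\le|f|$ and $f\in E_j$ imply that $g\in E_j$ and $\|g\|_j\le\|f\|_j$. An element $x\in X_0+X_1$ \textit{factors through} $E$ if there are $A:X\to E$ and $B:E\to X$ with $BAx=x$. The couple $X$ is a \textit{partial retract} of $E$ if all its elements factor through $E$.
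\end{defn}

This notion is essentially Peetre's notion of a pseudoretract \cite{PN}. We assume no Fatou property or order continuity for $E$. We shall make repeated use of the $K$-divisibility theorem of Brudnyi and Krugljak.

\begin{fact}[{\cite{BK}}]\label{fact:div}
There is an absolute constant $\gamma$ with the following property. Suppose that $K(t,x)\le\sum_j\psi_j(t)$ for all $t>0$, where the $\psi_j$ are non-negative concave functions and $\sum_j\psi_j(1)<\infty$. Then $x=\sum_jx_j$ in $X_0+X_1$, with $K(t,x_j)\le\gamma\psi_j(t)$ for all $t$ and $j$.
\end{fact}

In a lattice couple the pieces $x_j$ can be cut out by a partition of unity. The next definition expresses this without mentioning an order.

\begin{defn}\label{def:U}
An element $x\in X_0+X_1$ is \textit{unconditionally $K$-divisible}, with constant $M$, if the following holds. Whenever $K(\cdot,x)\le\sum_{j=1}^n\psi_j$ with $\psi_j$ non-negative and concave, there are $S_1,\dots,S_n:X\to X$ such that
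\[
\sum_{j}S_jx=x,\qquad K(\cdot,S_jx)\le M\psi_j,\qquad \Big\|\sum_j\delta_jS_j\Big\|\le M\ \text{ whenever all }|\delta_j|\le1 .
\]
\end{defn}

\begin{fact}\label{fact:latU}
An element which factors through a lattice couple is unconditionally $K$-divisible.
\end{fact}

Indeed, let $x=BAx$ and take $x=\sum_j x_j$ from Fact \ref{fact:div}. Put $m_j=|Ax_j|/\sum_i|Ax_i|$, where $0/0=0$, and $S_j=Bm_jA$. The three conditions follow from $\sum_jm_jAx=Ax$, $|m_jAx|\le|Ax_j|$ and $\sum_jm_j\le1$.

We next recall the Kalton--Peck space. For $f\in\ell^2$, let $\Omega f$ be the sequence with terms $f_k\log(\|f\|_2/|f_k|)$, taken to be $0$ when $f_k=0$. Then $Z_2$ consists of the pairs $z=(w,f)$ of sequences with $f\in\ell^2$ and
\[
\qn{z}:=\|w-\Omega f\|_2+\|f\|_2<\infty .
\]

\begin{fact}[{\cite{KP}}]\label{fact:KP}
The quasi-norm $\qn{\cdot}$ is equivalent to a complete norm on $Z_2$, and the finitely supported pairs are dense.
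\end{fact}

We fix such a norm and a constant $\kappa$ so that $\|f\|_2\le\|z\|\le\qn{z}\le\kappa\|z\|$ for every $z=(w,f)$. The map $(w,f)\mapsto f$ is onto $\ell^2$ and its kernel is isomorphic to $\ell^2$. Hence $Z_2$ is superreflexive \cite{ELP}.

The only numerical inequality that we need is
\begin{equation}\label{eq:log}
s\log(\sigma/s)\le\sigma/e\qquad(0<s\le\sigma).
\end{equation}
If $f$ and $a$ are unit vectors, it gives $|f_ka_k\log(|a_k|/|f_k|)|\le(f_k^2+a_k^2)/e$. So, for all $f\in\ell^2$ and all finitely supported $a$,
\begin{equation}\label{eq:dual}
|\langle\Omega f,a\rangle-\langle f,\Omega a\rangle|\le\tfrac2e\|f\|_2\|a\|_2 .
\end{equation}
Consequently the linear functional $\Lambda_a(w,f)=\langle w,a\rangle-\langle f,\Omega a\rangle$ satisfies
\begin{equation}\label{eq:Lambda}
|\Lambda_az|\le\|a\|_2\,\qn{z}.
\end{equation}
Taking for $a$ the unit vector $e_k$, we see in particular that $|w_k|\le\qn{(w,f)}$.

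\section{The main results}

We begin with some earlier results. Sparr \cite{Sp} proved that all couples of weighted $L^p$ spaces, with exponents in $[1,\infty]$, are uniform Calder\'on couples. Cwikel and Nilsson \cite{CN} found a different description of the interpolation spaces for $(\ell^1,\ell^q)$. That line of research was completed, for all exponents, in \cite{CSZ,ACN}. For other lattice couples we refer to Kalton \cite{Ka93}, to \cite{CNS} and to \cite{MS}.

Outside the class of lattices, the standard Calder\'on couples are Hilbert couples \cite{Se}, couples of Lions--Peetre spaces \cite{Cw76}, couples of Schatten classes \cite{Ar} and $(H^1,H^\infty)$ \cite{Jo}. In each of these the elements factor through couples of weighted $L^p$ spaces. The survey \cite{CwE} notes that the known Calder\'on couples are lattice couples or are derived from them, and asks whether this is so for all Calder\'on couples. (Remark \ref{rem:compare} compares that question with our results in more detail.) We know of no earlier Calder\'on couple which was shown not to be a partial retract of a lattice couple.

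Our main result is:

\begin{thm}\label{thm:main}
{\rm(i)} Let
\[
X_0=Z_2,\qquad X_1=\Big\{(w,f)\in Z_2:\ \sum_{k\ge1}4^kf_k^2<\infty\Big\}.
\]
Then $X_1$ is isomorphic to a Hilbert space, and $X=(X_0,X_1)$ is a regular uniform Calder\'on couple. If $0<\theta<1$ and $K(t,x)$ is equivalent to $t^\theta$ on $(0,1]$, then $x$ factors through no lattice couple. Such elements exist, so $X$ is not a partial retract of any lattice couple.

{\rm(ii)} There is a regular uniform Calder\'on couple $W$ which is not a partial retract of any lattice couple, and for which $W_0$ is superreflexive, $W_1$ is isomorphic to a Hilbert space, and $W_1$ is compactly contained in $W_0$.
\end{thm}

\noindent\textit{Proof.} Part (i) is a combination of Theorems \ref{thm:two} and \ref{thm:notlattice}. Part (ii) is proved in Section \ref{sec:compact}. \qed

\medskip
The second result concerns the weaker property of Definition \ref{def:U}.

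\begin{thm}\label{thm:second}
{\rm(i)} In a regular uniform Calder\'on couple of superreflexive spaces, all elements are unconditionally $K$-divisible, with a common constant.

{\rm(ii)} There is a regular uniform Calder\'on couple with $X_1\subset X_0=\ell^1$ which contains an element that is not unconditionally $K$-divisible.
\end{thm}

\noindent\textit{Proof.} See Theorems \ref{thm:Kconvex} and \ref{thm:ellone}. \qed

\begin{rem}
In Theorem \ref{thm:main} one cannot have two Hilbert spaces. By the spectral theorem, a regular Hilbert couple is isomorphic to a couple of weighted $L^2$ spaces.

It is known that $Z_2$ has no local unconditional structure \cite{JLS}, but this does not account for the theorem. The Schatten classes with $p\ne2$ also lack that structure \cite{GL}, and their couples are partial retracts of lattice couples. So is the couple $(Z_2,Z_2)$.
\end{rem}

\begin{rem}\label{rem:compare}
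Besides partial retracts, the question in \cite{CwE} mentions $K$-closed subcouples of lattice couples. Taken literally, this second possibility is no restriction, since every Calder\'on couple is such a subcouple. So we regard the question about partial retracts as the substantive one. Subsection \ref{sub:closed} explains this. It also shows that the couple of Theorem \ref{thm:second}(ii) is $K$-closed only in lattice couples whose first space has no finite cotype.
\end{rem}

\section{Pull-backs of weighted sequence couples are Calder\'on couples}

In this section $p$ is $2$ or $\infty$. We let $Y_0$ be $\ell^2$ or $c_0$ respectively, and we let $Y_1$ be the space of sequences $(f_k)_{k\ge1}$ with $(2^kf_k)\in\ell^p$. A \textit{block operator} is an operator
\[
Tf=\sum_j\langle f,a_j\rangle b_j
\]
with the following properties. The $a_j$ have finite, pairwise disjoint supports. The $b_j\in Y_1$ have pairwise disjoint supports. Finally, $\|a_j\|_{Y_i^*}\|b_j\|_{Y_i}\le1$ for $i=0,1$ and all $j$. Disjointness shows that $T:Y\to Y$ and $\|T\|\le1$.

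\begin{lem}\label{lem:seq}
Let $u,v\in Y_0$ and $\rho\ge0$ satisfy $K(t,v)\le K(t,u)+\rho t$ for $0<t\le1$. Then
\[
v=16(T_1+T_2+T_3+T_4)u+r,
\]
where the $T_i$ are block operators and $\|r\|_{Y_1}\le4\rho$.
\end{lem}

\noindent\textit{Proof.} Put $\alpha_n(f)=\|(f_k)_{k\ge n}\|_p$ and $\beta_n(f)=\|(2^kf_k)_{k<n}\|_p$. Then
\[
\max\{\alpha_n(f),2^{-n}\beta_{n+1}(f)\}\le K(2^{-n},f)\le\alpha_n(f)+2^{-n}\beta_n(f).
\]
Let $\Gamma$ be the set of $n\ge1$ for which $\alpha_n(u)\ge2^{-n}(\beta_n(u)+\rho)$. The hypothesis gives
\begin{equation}\label{eq:AB}
\alpha_n(v)\le2\alpha_n(u)\quad(n\in\Gamma),\qquad \beta_{n+1}(v)\le2(\beta_n(u)+\rho)\quad(n\notin\Gamma).
\end{equation}

We first deal with $v\chi_\Gamma$. It is supported on the union of the finite sets
\[
F_j=\{n\in\Gamma:2^j<\alpha_n(u)\le2^{j+1}\},\qquad j\in\mathbb Z .
\]
For each non-empty $F_j$, let $b_j=v\chi_{F_j}$, $n_j=\max F_j$ and $G_j=\{k\ge n_j:\alpha_k(u)>2^{j-1}\}$. Then $\|b_j\|_{Y_0}\le2^{j+2}$ by \eqref{eq:AB}, and $\|u\chi_{G_j}\|_{Y_0}\ge2^j-2^{j-1}$. Choose $a_j$ supported in $G_j$ with $\langle u,a_j\rangle=1$ and $\|a_j\|_{Y_0^*}\le2^{1-j}$. The positions of the supports give
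\[
\|b_j\|_{Y_1}\le2^{n_j}\|b_j\|_{Y_0},\qquad \|a_j\|_{Y_1^*}\le2^{-n_j}\|a_j\|_{Y_0^*}.
\]
Hence $\|a_j\|_{Y_i^*}\|b_j\|_{Y_i}\le8$ for $i=0,1$. For $k\in G_j$ we have $2^{j-1}<\alpha_k(u)\le2^{j+1}$, so the sets $G_j$ with $j$ of a given parity are disjoint. Summing separately over even and odd $j$, we obtain $v\chi_\Gamma=16(T_1+T_2)u$.

Now let $r$ be the restriction of $v$ to $\{n\notin\Gamma:\beta_n(u)\le\rho\}$. By \eqref{eq:AB}, $\|r\|_{Y_1}\le4\rho$. What remains of $v$ is supported on the union of the sets
\[
F_j=\{n\notin\Gamma:\beta_n(u)>\rho,\ 2^j<\beta_n(u)\le2^{j+1}\}.
\]
This time let $b_j=v\chi_{F_j}$, $n_j=\min F_j$ and $G_j=\{k<n_j:\beta_{k+1}(u)>2^{j-1}\}$. Then $\|b_j\|_{Y_1}\le2^{j+3}$ and $\|u\chi_{G_j}\|_{Y_1}\ge2^{j-1}$. Choose $a_j$ supported in $G_j$ with $\langle u,a_j\rangle=1$ and $\|a_j\|_{Y_1^*}\le2^{1-j}$. We have
\[
\|b_j\|_{Y_0}\le2^{-n_j}\|b_j\|_{Y_1},\qquad\|a_j\|_{Y_0^*}\le2^{n_j}\|a_j\|_{Y_1^*},
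\]
so both products of norms are at most $16$. For $k\in G_j$ we have $2^{j-1}<\beta_{k+1}(u)\le2^{j+1}$. So splitting by parity again gives $T_3$ and $T_4$. \qed

\medskip
Let $Z$ be a Banach space and let $q:Z\to Y_0$ satisfy $\|q\|\le1$. Suppose that, for some $\lambda\ge1$, every $f\in Y_0$ has a preimage of norm at most $\lambda\|f\|$. We define the couple $X(q)$ by
\[
X_0=Z,\qquad X_1=q^{-1}(Y_1),\qquad\|z\|_1=\max\{\|z\|,\|qz\|_{Y_1}\}.
\]
It is regular, because $Y_1$ is dense in $Y_0$ and $q$ is open. Its two norms coincide on $\ker q$. For $0<t\le1$ we have
\begin{equation}\label{eq:Kpull}
K(t,qz;Y)\le K(t,z;X(q))\le2\lambda K(t,qz;Y)+t\|z\|.
\end{equation}
The first inequality is clear. For the second, let $qz=f_0+f_1$ and take a preimage $z_0$ of $f_0$ with $\|z_0\|\le\lambda\|f_0\|_{Y_0}$. Then $\|z-z_0\|_1\le\|z\|+\lambda\|f_0\|_{Y_0}+\|f_1\|_{Y_1}$, which gives \eqref{eq:Kpull}.

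\begin{prop}\label{prop:pull}
Suppose that there is $L\ge1$ such that, for each block operator $T$, some operator $\widetilde T$ on $Z$ satisfies $q\widetilde T=Tq$ and $\|\widetilde T\|_{Z\to Z}\le L$. Then $X(q)$ is a uniform Calder\'on couple.
\end{prop}

\noindent\textit{Proof.} Each such $\widetilde T$ also has norm at most $L$ on $X_1$. Let $x\ne0$ and $K(\cdot,y)\le K(\cdot,x)$. Taking $t=1$ gives $\|y\|\le\|x\|$. By \eqref{eq:Kpull}, Lemma \ref{lem:seq} applies with $u=2\lambda qx$, $v=qy$ and $\rho=\|x\|$. Put
\[
U=32\lambda\sum_{i=1}^4\widetilde T_i,\qquad h=y-Ux .
\]
Then $\|U\|\le128\lambda L$ and $qh=r$. Hence $h\in X_1$ and $\|h\|_1\le(1+128\lambda L)\|x\|$. Choose $x^*\in Z^*$ with $x^*(x)=1$ and $\|x^*\|=1/\|x\|$. The operator $z\mapsto Uz+x^*(z)h$ maps $x$ to $y$. Its norm on each of $X_0$ and $X_1$ is at most $1+256\lambda L$. \qed

\begin{thm}\label{thm:two}
The couple $X(q)$ is a regular uniform Calder\'on couple in each of the following cases.

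{\rm(a)} $p=2$, $Z=Z_2$, $q(w,f)=f$ and $\lambda=1$. In this case $X_1$ is isomorphic to a Hilbert space.

{\rm(b)} $p=\infty$, $Z=\ell^1$, $q:\ell^1\to c_0$ is a metric surjection and $\lambda=2$.
\end{thm}

\noindent\textit{Proof.} In case (b), lift the vectors $Tqe_k$ one at a time. This defines $\widetilde T$ on $\ell^1$, with $L=2$.

In case (a) we can take $\lambda=1$, because $\|(\Omega f,f)\|\le\|f\|_2$. Since $\|(0,e_k)\|\le1$, each $f\in Y_1$ satisfies $\|(0,f)\|\le\sum_k|f_k|\le\|f\|_{Y_1}$. So $X_1$ is isomorphic to $\ell^2\oplus Y_1$.

It remains to lift a block operator $T$. After rescaling, we may suppose that $\|b_j\|_2=1$ and $\|a_j\|_2\le1$. Then $T=QP$, where $Pf=(\langle f,a_j\rangle)_j$ and $Q\xi=\sum_j\xi_jb_j$. For finitely supported pairs, define
\[
\widetilde P(w,f)=\big((\Lambda_{a_j}(w,f))_j,\,Pf\big),\qquad
\widetilde Q(w,\xi)=\Big(Qw+\sum_j\xi_j\Omega b_j,\,Q\xi\Big).
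\]
The $b_j$ are disjoint unit vectors, so $\Omega Q\xi=Q\Omega\xi+\sum_j\xi_j\Omega b_j$. Therefore $\widetilde Q$ preserves $\qn{\cdot}$.

To estimate $\widetilde P$, put $\xi=Pf$ and let $f^j$ be the restriction of $f$ to the support of $a_j$. On that support, $\Omega f=\Omega f^j+f^j\log(\|f\|_2/\|f^j\|_2)$. It follows that
\begin{align*}
\Lambda_{a_j}(w,f)-(\Omega\xi)_j={}&\langle w-\Omega f,a_j\rangle+\big(\langle\Omega f^j,a_j\rangle-\langle f^j,\Omega a_j\rangle\big)\\
&+\xi_j\log\frac{\|f\|_2}{\|\xi\|_2}-\xi_j\log\frac{\|f^j\|_2}{|\xi_j|}.
\end{align*}
Here $|\xi_j|\le\|f^j\|_2$ and $\sum_j\|f^j\|_2^2\le\|f\|_2^2$. By \eqref{eq:log} and \eqref{eq:dual}, the four terms on the right have $\ell^2$ norms in $j$ bounded by $\|w-\Omega f\|_2$, $2\|f\|_2/e$, $\|f\|_2/e$ and $\|f\|_2/e$ respectively. So
\begin{equation}\label{eq:Ptilde}
\qn{\widetilde Pz}\le3\qn{z}.
\end{equation}
By density, $\widetilde Q\widetilde P$ extends to an operator $\widetilde T$ on $Z_2$ with $\|\widetilde T\|\le3\kappa$ and $q\widetilde T=Tq$. Now apply Proposition \ref{prop:pull}. \qed

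\section{The Kalton--Peck couple is not a partial retract of a lattice couple}

The notation and the first two lemmas of this section apply to both couples $X=X(q)$ of Theorem \ref{thm:two}. Choose $\hat e_k\in Z$ with $q\hat e_k=e_k$ and $\|\hat e_k\|\le\lambda$. In case (a) we take $\hat e_k=(0,e_k)$. Let $e_k^*(z)$ be the $k$th coordinate of $qz$. Then
\begin{equation}\label{eq:ek}
K(t,\hat e_k)\le\lambda\min\{1,2^kt\},\qquad|e_k^*(z)|\le K(2^{-k},z).
\end{equation}
Fix $\theta\in(0,1)$, and put $\eta=\min\{\theta,1-\theta\}$ and
\[
x_\theta=\sum_{k\ge1}2^{-k\theta}\hat e_k .
\]
By \eqref{eq:ek}, $K(t,x_\theta)$ is equivalent to $t^\theta$ on $(0,1]$.

\begin{lem}\label{lem:diag}
Given $M,a>0$, there are $d\in\mathbb N$ and $c>0$ with the following property. If $S:X\to X$ satisfies $\|S\|\le M$ and $2^{k\theta}|e_k^*(Sx_\theta)|\ge a$, then $|e_k^*(S\hat e_i)|\ge c$ for some $i$ with $|i-k|\le d$.
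\end{lem}

\noindent\textit{Proof.} We have $2^{k\theta}e_k^*(Sx_\theta)=\sum_i2^{(k-i)\theta}e_k^*(S\hat e_i)$. By \eqref{eq:ek}, the $i$th term is at most $\lambda M2^{-\eta|i-k|}$ in absolute value. Choose $d$ so that the terms with $|i-k|>d$ contribute at most $a/2$, and take $c=2^{-d}a/(4d+2)$. \qed

\medskip
Since $q$ is onto, each vector $\sum_l\pm e_{i_l}$ has a preimage of comparable norm. That preimage need not be a linear function of the signs. The next lemma shows that, inside a lattice couple, it can be replaced by one which is.

\begin{lem}\label{lem:lattice}
Let $E$ be a lattice couple and let $A:X\to E$. Let $i_1<\dots<i_n$, and put $N=\lambda\|\sum_le_{i_l}\|_{Y_0}$. Then there are $w_1,\dots,w_n\in E_0$ such that
\begin{gather}
\|w_l\|_{E_0}\le\lambda\|A\|,\qquad\Big\|\sum_l|w_l|\Big\|_{E_0}\le N\|A\|,\label{eq:w1}\\
K(2^{-i_l},A\hat e_{i_l}-w_l)\le\|A\|\Big((N+\lambda)2^{-i_l}+\lambda\sum_{m\ne l}2^{-|i_m-i_l|/2}\Big).\label{eq:w2}
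\end{gather}
\end{lem}

\noindent\textit{Proof.} For each $\eps$, choose $z_\eps\in Z$ with $qz_\eps=\sum_l\eps_le_{i_l}$ and $\|z_\eps\|\le N$. Put $y_l=\E\,\eps_lz_\eps$. Then $y_l-\hat e_{i_l}\in\ker q$, and so
\begin{equation}\label{eq:ker}
\|y_l-\hat e_{i_l}\|_1\le N+\lambda .
\end{equation}
The function $F=\E|Az_\eps|$ satisfies $\|F\|_{E_0}\le N\|A\|$, and $|Ay_l|\le F$ for every $l$.

Write $f_l=A\hat e_{i_l}$. Partition the measure space into sets $D_1,\dots,D_n$ so that, on $D_l$, the function $2^{-i_l/2}|f_l|$ is the largest of the functions $2^{-i_m/2}|f_m|$. Define
\[
w_l=\chi_{D_l}\,\operatorname{sgn}(f_l)\min\{|f_l|,F\}.
\]
Then $|w_l|\le|f_l|$ and $\sum_l|w_l|\le F$, which gives \eqref{eq:w1}.

On $D_l$ we have $|f_l-w_l|=(|f_l|-F)_+\le|f_l-Ay_l|$. On $D_m$, for $m\ne l$, we have $|f_l-w_l|=|f_l|\le2^{(i_l-i_m)/2}|f_m|$. Hence
\[
|f_l-w_l|\le|A(\hat e_{i_l}-y_l)|+\sum_{m\ne l}2^{(i_l-i_m)/2}|f_m| .
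\]
Since $K(t,\cdot\,;E)$ is a lattice norm, \eqref{eq:w2} follows from \eqref{eq:ker} and \eqref{eq:ek}. \qed

\medskip
For the rest of this section $X$ is the couple of case (a). In $Z_2$, preimages which depend linearly on the signs cost a logarithmic factor.

\begin{lem}\label{lem:log}
Let $k_1,\dots,k_n$ be distinct. Suppose that $v_1,\dots,v_n\in Z_2$ satisfy
\[
\|v_l\|\le H,\qquad|e_{k_l}^*(v_l)|\ge b,\qquad\Big\|\sum_l\eps_lv_l\Big\|\le H\sqrt n\ \text{ for all }\eps.
\]
Then $b\log\sqrt n\le2\kappa H$.
\end{lem}

\noindent\textit{Proof.} Write $v_l=(w^l,f^l)$. After changing signs, we may assume that $f^l_{k_l}\ge b$. The vector $a_\eps=\sum_l\eps_le_{k_l}$ has norm $\sqrt n$, and $\Omega a_\eps=a_\eps\log\sqrt n$. Therefore
\[
\E\,\Lambda_{a_\eps}\Big(\sum_m\eps_mv_m\Big)=\sum_l\big(w^l_{k_l}-f^l_{k_l}\log\sqrt n\big).
\]
By \eqref{eq:Lambda}, the left side is at least $-n\kappa H$. Since $|w^l_{k_l}|\le\kappa H$, the right side is at most $n(\kappa H-b\log\sqrt n)$. \qed

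\begin{prop}\label{prop:key}
For each $M\ge1$ there is an integer $R$ with the following property. Let $E$ be a lattice couple, and let $A:X\to E$ and $B:E\to X$ have norms at most $M$. Then every set of $R$ consecutive positive integers contains some $k$ for which $2^{k\theta}|e_k^*(BAx_\theta)|<1/2$.
\end{prop}

\noindent\textit{Proof.} Take $d$ and $c$ from Lemma \ref{lem:diag}, for the parameters $M^2$ and $1/2$. Choose $n$ so that $(c/2)\log\sqrt n>2\kappa M^2$. Then choose an integer $G>2d$ so large that
\begin{equation}\label{eq:G}
2^dM^2\big((\sqrt n+1)2^{d-G}+n2^{d-G/2}\big)\le c/2,
\end{equation}
and put $R=nG$.

Suppose that the conclusion fails for $k_0+1,\dots,k_0+R$, and let $k_l=k_0+lG$ for $1\le l\le n$. By Lemma \ref{lem:diag} there are $i_l$ with $|i_l-k_l|\le d$ and $|e_{k_l}^*(BA\hat e_{i_l})|\ge c$. They satisfy $i_1\ge G-d$ and $i_{l+1}-i_l\ge G-2d$.

Apply Lemma \ref{lem:lattice}, in which $N=\sqrt n$, and put $v_l=Bw_l$. By \eqref{eq:w1},
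\[
\|v_l\|\le M^2,\qquad\Big\|\sum_l\eps_lv_l\Big\|\le M^2\sqrt n .
\]
By \eqref{eq:ek}, \eqref{eq:w2} and \eqref{eq:G},
\[
|e_{k_l}^*(BA\hat e_{i_l}-v_l)|\le2^dM\,K(2^{-i_l},A\hat e_{i_l}-w_l)\le c/2 .
\]
So $|e_{k_l}^*(v_l)|\ge c/2$. Lemma \ref{lem:log} now contradicts the choice of $n$. \qed

\begin{thm}\label{thm:notlattice}
If $K(t,x;X)$ is equivalent to $t^\theta$ on $(0,1]$, then $x$ factors through no lattice couple.
\end{thm}

\noindent\textit{Proof.} The $K$-functionals of $x$ and $x_\theta$ are constant on $[1,\infty)$, so they are equivalent on $(0,\infty)$. By Theorem \ref{thm:two} there are $U,V:X\to X$ with $Ux=x_\theta$ and $Vx_\theta=x$. If $BAx=x$, then $(UB)(AV)x_\theta=x_\theta$. Since $2^{k\theta}e_k^*(x_\theta)=1$ for every $k$, this contradicts Proposition \ref{prop:key}. \qed

\section{The inclusion can be made compact}\label{sec:compact}

The two spaces of the preceding example have the closed subspace $\ker q$ in common, and dividing by it gives a Hilbert couple. One might suspect that every counterexample depends on such a subspace. When the inclusion is compact, no infinite dimensional subspace of this kind exists. To obtain compactness, we place finite dimensional sections of $X$ on consecutive intervals of the parameter $t$.

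\begin{lem}\label{lem:sum}
Let $s_1=1$ and $s_{m+1}\ge2s_m$. Let $V^m$ be $C$-Calder\'on couples whose two spaces coincide as sets and satisfy $s_m\|z\|_0\le\|z\|_1\le s_{m+1}\|z\|_0$. Then $W=(\ell^2(V^m_0),\ell^2(V^m_1))$ is a uniform Calder\'on couple.
\end{lem}

\noindent\textit{Proof.} The constants implied by $\lesssim$ and $\approx$ will depend only on $C$. For $x=(x_m)$ we have $K(t,x)^2\approx\sum_mK(t,x_m)^2$. Moreover, $K(t,x_m)$ equals $\|x_m\|_0$ for $t\ge1/s_m$, and it equals $t\|x_m\|_1$ for $t\le1/s_{m+1}$.

Let $K(\cdot,y)\le K(\cdot,x)$, and put
\[
a_m=\min\Big\{\|y_m\|_0,\Big(\sum_{j>m}\|x_j\|_0^2\Big)^{1/2}\Big\},\qquad
b_m=\min\Big\{\|y_m\|_1,\Big(\sum_{j<m}\|x_j\|_1^2\Big)^{1/2}\Big\}.
\]
Then $K(t,y_m)\lesssim K(t,x_m)+a_m+tb_m$ for $1/s_{m+1}\le t\le1/s_m$. This extends to all $t>0$, since the left side is linear below that interval and constant above it. By Fact \ref{fact:div}, $y_m=y_m'+y_m''+y_m'''$, where
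\[
K(\cdot,y'_m)\lesssim K(\cdot,x_m),\qquad\|y''_m\|_0\lesssim a_m,\qquad\|y'''_m\|_1\lesssim b_m .
\]
The Calder\'on property of the $V^m$ provides a diagonal operator of norm $\lesssim1$ which maps $x$ to $y'=(y_m')$.

Let $H$ be the couple of $\ell^2$ and weighted $\ell^2$ on two copies of $\mathbb N$, with weights $s_m$ on the first copy and $s_{m+1}$ on the second. Put
\[
u=\big((\|x_m\|_0),(\|x_m\|_1/s_{m+1})\big),\qquad v=\big((b_m/s_m),(a_m)\big).
\]
Functionals which norm $x_m$ in $V_0^m$ and in $V_1^m$ give an operator $W\to H$ of norm $\lesssim1$ which maps $x$ to $u$. Mapping the $m$th unit vectors of the two copies to $s_my_m'''/b_m$ and $y_m''/a_m$ (with $0/0=0$) gives an operator $H\to W$ of norm $\lesssim1$ which maps $v$ to $y-y'$. By Sparr's theorem \cite{Sp}, it remains to show that $K(\cdot,v)\lesssim K(\cdot,u)$.

For $t=1/s_m$ we have $K(t,u)^2\approx\Sigma_1+\Sigma_2$, where
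\[
\Sigma_1=\sum_j\frac{\min\{s_j,s_m\}^2}{s_m^2}\|x_j\|_0^2,\qquad\Sigma_2=\sum_j\frac{\|x_j\|_1^2}{\max\{s_m,s_{j+1}\}^2},
\]
and $K(t,x)^2\lesssim\Sigma_1+\Sigma_2$. On the other hand,
\[
K(t,v)^2\approx\Big(\sum_{i\ge m}a_i^2+\sum_{i<m}\frac{b_i^2}{s_m^2}\Big)+\sum_{i<m}\frac{s_{i+1}^2a_i^2}{s_m^2}+\sum_{i\ge m}\frac{b_i^2}{s_i^2}.
\]
The bracket is $\lesssim K(t,y)^2\le K(t,x)^2$. In the last two sums, bound $a_i$ and $b_i$ by the expressions involving $x$, and interchange the order of summation. Since the $s_i$ grow geometrically, these sums are $\lesssim\Sigma_1$ and $\lesssim\Sigma_2$ respectively. So $K(1/s_m,v)\lesssim K(1/s_m,u)$ for every $m$.

No weight of $H$ lies strictly between $s_m$ and $s_{m+1}$. Hence, for $1/s_{m+1}\le t\le1/s_m$,
\[
K(t,v)\lesssim K(1/s_{m+1},v)+ts_mK(1/s_m,v)\lesssim K(t,u).
\]
Both functionals are constant for $t\ge1$, so the proof is complete. \qed

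\medskip
\noindent\textit{Proof of Theorem \ref{thm:main}(ii).} Let $X$ be the Kalton--Peck couple. Let $\Pi_m$ restrict both sequences of a pair $(w,f)$ to their first $m$ coordinates. This is the operator $\widetilde P$ of \eqref{eq:Ptilde} for $a_j=e_j$, $j\le m$. So $\Pi_m:X\to X$ is a projection of norm at most $3\kappa$. Its range $X^m$ is therefore a $C$-Calder\'on couple, with $C$ independent of $m$. On $X^m$ we have $\|z\|_0\le\|z\|_1\le2^m\|z\|_0$.

Put $s_1=1$ and $s_{m+1}=2^ms_m$. Let $V^m$ be $X^m$ with its second norm multiplied by $s_m$, and form $W$ as in Lemma \ref{lem:sum}. It is a regular uniform Calder\'on couple. The space $W_0$ is a subspace of $\ell^2(Z_2)$, and so is superreflexive. The space $W_1$ is isomorphic to a Hilbert space. The inclusion is compact, because each $V^m$ is finite dimensional and $s_m\to\infty$.

Let $\iota_m$ and $\pi_m$ be the $m$th coordinate injection and projection of $W$. Each integer $\nu\ge1$ satisfies $2^\nu=s_m2^k$ for exactly one pair with $1\le k\le m$. The vectors $\iota_m\hat e_k$ and the functionals $e_k^*\pi_m$ satisfy \eqref{eq:ek} in $W$, with $\nu$ in place of $k$. Put
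\[
\xi=\sum_m\sum_{k\le m}(s_m2^k)^{-\theta}\iota_m\hat e_k ,
\]
and suppose that $\xi=BA\xi$, where $A:W\to E$, $B:E\to W$ and $E$ is a lattice couple.

Let $E^m$ be $E$ with its second norm divided by $s_m$. The operators
\[
A_m=A\iota_m\Pi_m:X\to E^m,\qquad B_m=\pi_mB:E^m\to X
\]
are bounded uniformly in $m$. Apply $(s_m2^k)^\theta e_k^*\pi_m$ to the equation $\xi=BA\xi$, where $k\le m$. The $m$th component of $\xi$ contributes $2^{k\theta}e_k^*(B_mA_mx_\theta)$ to the right side. Estimating the other components as in Lemma \ref{lem:diag}, we obtain
\[
\big|1-2^{k\theta}e_k^*(B_mA_mx_\theta)\big|\le\|BA\|\sum_{i\in\mathbb Z\setminus[1,m]}2^{-\eta|i-k|}.
\]
The right side is at most $1/2$ whenever $d<k\le m-d$, for some $d$ independent of $m$. For large $m$ this contradicts Proposition \ref{prop:key}. \qed

\section{Superreflexive Calder\'on couples are unconditionally $K$-divisible}

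Recall that a Banach space $Z$ is \textit{$K$-convex} if there is a constant $\kappa_0$ such that, for every $n$ and every $F:\{-1,1\}^n\to Z$,
\[
\E\Big\|\sum_l\eps_l\hat F(l)\Big\|^2\le\kappa_0^2\,\E\|F(\eps)\|^2,\qquad\text{where }\hat F(l)=\E\,\eps_lF(\eps).
\]
Superreflexive spaces are reflexive and, by Pisier's theorem \cite{Pi}, $K$-convex. So the next theorem contains Theorem \ref{thm:second}(i).

\begin{thm}\label{thm:Kconvex}
Let $X$ be a regular $C$-Calder\'on couple of reflexive spaces which are $K$-convex with constant $\kappa_0$. Then every $x\in X_0+X_1$ is unconditionally $K$-divisible, with a constant depending only on $C$ and $\kappa_0$.
\end{thm}

\noindent\textit{Proof.} Let $x\ne0$ and $\varphi=K(\cdot,x)$. By regularity, $\varphi(t)\to0$ as $t\to0$, and $\varphi(t)/t\to0$ as $t\to\infty$.

We use a standard discretization (cf.~\cite{Ja,BK}). Starting from $t_0=1$, choose $t_{l+1}$ as small as possible, and $t_{l-1}$ as large as possible, so that consecutive points satisfy
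\[
\varphi(t_{l+1})\ge2\varphi(t_l),\qquad\varphi(t_{l+1})/t_{l+1}\le\varphi(t_l)/(2t_l).
\]
Stop in either direction if no further point exists. This defines $t_l$ for $l$ in an interval $I$ of integers. Put $\varphi_l(t)=\varphi(t_l)\min\{1,t/t_l\}$.

For each pair of consecutive points, one of the two inequalities is an equality. If $I$ has a largest element $l$, then $\varphi<2\varphi(t_l)$ everywhere. If it has a smallest element $l$, then $\varphi(t)/t<2\varphi(t_l)/t_l$ everywhere. It follows that $\varphi\le2\sup_l\varphi_l$. The two inequalities also show that for each $t$ there is an index $l(t)$ with
\begin{equation}\label{eq:loc}
\varphi_l(t)\le2^{1-|l-l(t)|}\varphi(t)\quad\text{for all }l\in I.
\end{equation}
In particular, $\sum_l\varphi_l\le6\varphi$. By Fact \ref{fact:div}, $x=\sum_lx_l$ with $K(\cdot,x_l)\le2\gamma\varphi_l$.

Fix $N$. Let $I_N=I\cap[-N,N]$ and $x_*=x-\sum_{l\in I_N}x_l$. For signs indexed by $I_N\cup\{*\}$, put $x^\eps=\sum_l\eps_lx_l$. Then $K(\cdot,x^\eps)\le12\gamma\varphi$. Since $x_l=\E\,\eps_lx^\eps$, we also have $K(t,x_l)\le\E K(t,x^\eps)$ for every $l\in I_N\cup\{*\}$. We use this for $l=*$ and for $|l-l(t)|\le d$, and we use \eqref{eq:loc} for the other indices. This gives
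\[
\varphi(t)\le(2d+2)\,\E K(t,x^\eps)+2^{3-d}\gamma\varphi(t).
\]
Fix $d$ so that $2^{3-d}\gamma\le1/2$. Then $\varphi\le(4d+4)\,\E K(\cdot,x^\eps)$. By Fact \ref{fact:div}, we can write $x=\E\,y^\eps$ with $K(\cdot,y^\eps)\le(4d+4)\gamma K(\cdot,x^\eps)$.

The Calder\'on property now provides operators $T_\eps,T'_\eps:X\to X$ with
\[
T_\eps x=x^\eps,\qquad T'_\eps x^\eps=y^\eps .
\]
Their norms are at most a constant $C'$ which depends only on $C$. Define
\[
R_l=\E\,\eps_lT_\eps,\qquad R_l'=\E\,\eps_lT'_\eps,\qquad U_l=R'_lR_l .
\]
Then $R_lx=x_l$, and so
\begin{equation}\label{eq:U1}
\sum_lU_lx=\E\,T'_\eps x^\eps=x,\qquad K(\cdot,U_lx)\le C'K(\cdot,x_l).
\end{equation}
For any signs $\delta_l$ and any $f\in X_j$,
\[
\Big\|\sum_l\delta_lU_lf\Big\|_j=\Big\|\E\,T'_\eps\sum_l\eps_l\delta_lR_lf\Big\|_j\le C'\,\E\Big\|\sum_l\eps_lR_lf\Big\|_j\le\kappa_0C'^2\|f\|_j .
\]
The last step is $K$-convexity, applied to $F(\eps)=T_\eps f$. By convexity, the same bound holds whenever all $|\delta_l|\le1$.

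Now suppose that $\varphi\le\sum_{j=1}^n\psi_j$. In the couple $(\ell^1(I),\ell^1(I,1/t_l))$, the sequence $a=(\varphi(t_l))$ has $K$-functional $\sum_l\varphi_l\le6\sum_j\psi_j$. By Fact \ref{fact:div}, $a=\sum_ja^j$, where $\sum_l|a^j_l|\min\{1,t/t_l\}\le6\gamma\psi_j(t)$. Put $\alpha_{jl}=|a^j_l|/\sum_i|a^i_l|$. Then
\[
\sum_j\alpha_{jl}=1,\qquad\sum_l\alpha_{jl}\varphi_l\le6\gamma\psi_j .
\]
The operators $S_j^N=\sum_{l\in I_N}\alpha_{jl}U_l$ therefore satisfy
\[
\Big\|\sum_j\delta_jS^N_j\Big\|\le\kappa_0C'^2\quad(|\delta_j|\le1),\qquad K(\cdot,S_j^Nx)\le12\gamma^2C'\psi_j .
\]
By \eqref{eq:U1}, $x-\sum_jS^N_jx=U_*x$, and this tends to $0$ in $X_0+X_1$ as $N\to\infty$.

Finally, let $S_jf$ be the weak limit of $S_j^Nf$ along a fixed free ultrafilter. It exists because $X_0$ and $X_1$ are reflexive. Norms are weakly lower semicontinuous, so the $S_j$ have all the properties in Definition \ref{def:U}. \qed

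\medskip
The last theorem of this section shows that some geometric hypothesis is needed in Theorem \ref{thm:Kconvex}.

\begin{thm}\label{thm:ellone}
Let $X$ be the couple of Theorem \ref{thm:two}(b). Then $x_\theta$ is not unconditionally $K$-divisible. In particular, $X$ is not a partial retract of a lattice couple.
\end{thm}

\noindent\textit{Proof.} Suppose that $x_\theta$ is unconditionally $K$-divisible with constant $M$. Put $\omega_j(t)=2\cdot2^{-j\theta}\min\{1,2^jt\}$. Given $m$, apply Definition \ref{def:U} with $\psi_j=\omega_j$ for $j\le m$ and $\psi_{m+1}=\sum_{j>m}\omega_j$. We obtain operators $S_1,\dots,S_{m+1}$, and
\[
1=\sum_j2^{k\theta}e_k^*(S_jx_\theta),\qquad2^{k\theta}\omega_j(2^{-k})\le2^{1-\eta|j-k|}.
\]
So there is an integer $d_1$, depending only on $M$ and $\theta$, with the following property. For each $k\le m-d_1$, some $j$ with $|j-k|\le d_1$ satisfies $2^{k\theta}|e_k^*(S_jx_\theta)|\ge1/(4d_1+2)$.

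Take $d$ and $c$ from Lemma \ref{lem:diag}, for the parameters $M$ and $1/(4d_1+2)$. Choose an integer $G>2\max\{d,d_1\}$ with $4M2^{-G}\le c/2$. Given $n$, let $m=(n+1)G$ and $k_l=lG$ for $1\le l\le n$. We obtain distinct indices $j_l$ and distinct indices $i_l$ such that $|e_{k_l}^*(S_{j_l}\hat e_{i_l})|\ge c$.

Choose $z_\eps$ and $y_l$ as in the proof of Lemma \ref{lem:lattice}, where now $N=2$. Put $v_l=S_{j_l}y_l$. By \eqref{eq:ek} and \eqref{eq:ker},
\[
\|v_l\|_{\ell^1}\ge|e^*_{k_l}(v_l)|\ge c-4M2^{-k_l}\ge c/2 .
\]
On the other hand, for all signs $\delta_l$,
\[
\Big\|\sum_l\delta_lv_l\Big\|_{\ell^1}=\Big\|\E\Big(\sum_l\delta_l\eps_lS_{j_l}\Big)z_\eps\Big\|_{\ell^1}\le2M .
\]
Since $\ell^1$ has cotype $2$, this is impossible for large $n$. The final assertion follows from Fact \ref{fact:latU}. \qed

\section{Appendices}

\subsection{Remarks about $K$-closed subcouples}\label{sub:closed}

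We call $X$ a \textit{$K$-closed subcouple} of $E$ if each $X_j$ is a closed subspace of $E_j$ and the two $K$-functionals are uniformly equivalent on $X_0+X_1$. Every Gagliardo complete couple, and so every Calder\'on couple, is isomorphic to a $K$-closed subcouple of a couple of weighted $\ell^\infty$ spaces (see \cite{CP}). To obtain the embedding, evaluate each element at all pairs $(t,x^*)$ with $|x^*|\le K(t,\cdot)$. This is the reason for our comment in Remark \ref{rem:compare}.

For the couple $X$ of Theorem \ref{thm:two}(b), the appearance of $\ell^\infty$ cannot be avoided, although $X_0$ has cotype $2$.

\begin{prop}
Let $X$ be that couple and let $E$ be a lattice couple. Suppose that $A:X\to E$ satisfies $K(t,Az)\ge cK(t,z)$ for some $c>0$ and all $t$ and $z$. Then $E_0$ does not have finite cotype.
\end{prop}

\noindent\textit{Proof.} Given $n$, apply Lemma \ref{lem:lattice} with $i_l=lG$. Take $G$ so large that the right side of \eqref{eq:w2} is at most $c/2$. Since $K(2^{-i},\hat e_i)\ge1$, we have $\|w_l\|_{E_0}\ge K(2^{-i_l},w_l)\ge c/2$. But $\|\sum_l\eps_lw_l\|_{E_0}\le2\|A\|$ for all signs, and $n$ is arbitrary. \qed

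\subsection{A question which we leave open}

Most classical couples of function spaces on $\mathbb R^n$ have a symmetry which our examples lack: they are isomorphic to $(X_0,sX_1)$, uniformly in $s>0$. We do not know whether every Calder\'on couple with this symmetry is a partial retract of a lattice couple. Theorem \ref{thm:Kconvex} gives a partial result in the regular, uniform, superreflexive case.

\end{document}
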